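\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\makeatletter
\@addtoreset{claim}{theorem}
\makeatother
\newcommand{\X}{\mathcal X}
\newcommand{\Hs}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Cm}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\spn}{span}
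\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The theorems of Burnside and Kolchin]{Invariant subspaces of Lie algebras and groups: the theorems of Burnside and Kolchin for compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A15, 47L70; Secondary 47D03, 17B65, 17C65}
\keywords{Compact Operator, Invariant Subspace, Triangularization, Unipotent Group, Volterra Ideal, Lie Algebra, Jordan Algebra}

\begin{abstract}
We prove that a Lie algebra of bounded operators with a nonzero Volterra ideal has an invariant subspace, and we describe the irreducible Lie and Jordan algebras that contain a nonzero compact operator. In particular, an irreducible Lie algebra of compact operators on an infinite dimensional complex Banach space is weakly dense in the algebra of all operators, unless it is orthogonal or symplectic for a densely defined form. We then establish Kolchin's theorem for compact operators: every group of operators of the form $1+a$, with $a$ compact and quasinilpotent, is triangularizable. Neither a trace condition nor the approximation property is assumed.
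\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problems and their background}

Much of the invariant subspace theory of compact operators is modelled on four theorems about complex matrices. Three of them produce triangular forms: for semigroups of nilpotent matrices (Levitzki), for Lie algebras of nilpotent matrices (Engel), and for groups of unipotent matrices (Kolchin \cite{Kol}). The fourth, Burnside's theorem, identifies the algebras that have no invariant subspace.

Lomonosov \cite{Lom} extended Burnside's theorem to every associative algebra containing a nonzero compact operator. The three triangularization theorems were first extended by means of the trace, and so only within the Schatten classes; see Wojty\'nski \cite{Woj}, Nordgren, Radjavi and Rosenthal \cite{NRR}, and the book \cite{RR}. For arbitrary \emph{Volterra} (compact quasinilpotent) operators, Levitzki's theorem is due to Turovskii \cite{Tur}, and Engel's theorem to Shulman and Turovskii \cite{ST00}. The same authors proved in \cite{ST05} that a Lie algebra \emph{of compact operators} with a nonzero Volterra ideal is reducible. Kennedy, Shulman and Turovskii \cite{KST}, continuing \cite{Ken}, obtained such results for subgraded Lie algebras, Lie triple systems and Jordan algebras. They regard the Volterra case as the beginning of a classification of algebraic systems of compact operators.

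This paper treats two problems that these works leave. The first is the classification itself: \emph{which Lie and Jordan algebras containing a nonzero compact operator are irreducible?} The closest results known to us are the algebraic classification of irreducible Lie algebras of finite rank transformations by Baranov and Strade \cite{Bar,BS}, on which we rely, a density theorem for Lie algebras containing a maximal abelian selfadjoint algebra \cite{SS}, and density theorems for Jordan algebras under stronger transitivity assumptions \cite{GOR}.

The second problem is the missing triangularization theorem: \emph{is a group of operators $1+a$, with $a$ Volterra, triangularizable?} As far as we know, this was open even for two generators on a Hilbert space. The joint spectral radius methods of \cite{Tur,ST00} do not settle it, because a finite subset of such a group has joint spectral radius $1$ and the group need not contain one-parameter subgroups. We show that the answer is affirmative on every complex Banach space.

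\subsection{Plan of the paper and summary of results}

There are three parts. The second and the third depend on the first, but not on each other.

\subsubsection{Lie algebras containing compact operators}

After the preliminaries, Section \ref{s:nor} shows that every nonzero Volterra algebra has an invariant subspace in common with its whole Lie normalizer. Thus the compactness assumption can be dropped from the Volterra ideal theorem of \cite{ST05} (Theorem \ref{t:ideal}).

Section \ref{s:lie} contains the Lie analogue of Lomonosov's theorem (Theorem \ref{t:burnside}). In infinite dimensions, a closed irreducible Lie algebra containing a nonzero compact operator contains nonzero finite rank operators, and these form a general linear, special linear, orthogonal or symplectic Lie algebra acting with finite multiplicity. If the Lie algebra consists of compact operators, the multiplicity is one, and the algebra is either weakly dense in $\B(\X)$ or skew for a densely defined symmetric or alternating form.

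\subsubsection{Unipotent groups}

The main result of Part \ref{p:groups} is Kolchin's theorem for compact operators (Theorem \ref{t:kolchin}). Section \ref{s:tools} provides a passage to Hilbert space and a determinant estimate. In Section \ref{s:comm} a supposed irreducible unipotent group is compared with a group whose generators are close to $1$ and differ from the given ones by finite rank operators. Along an iterated commutator of depth $n$ this difference has rank $O(2^n)$, which is small enough for its trace to be useful. We deduce that the matrix coefficients of such commutators approach those of $1$ faster than any exponential. Section \ref{s:kolchin} shows that irreducibility forbids this.

Section \ref{s:cons} gives consequences. For example, a group of invertible operators in $\CC1+\K(\X)$ is triangularizable if and only if its commutator subgroup is unipotent. Our proof uses inverses in an essential way, and we do not decide whether Kolchin's theorem also holds for unipotent \emph{semigroups} in $1+\K(\X)$.

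\subsubsection{Jordan algebras and gradings}

In Part \ref{p:jordan} we prove that an irreducible Jordan algebra containing a nonzero compact operator on an infinite dimensional space is either weakly dense or symmetric for a densely defined form (Theorem \ref{t:jordan}). A short example then answers the question on $\mathbb Z_3$-subgraded Lie algebras raised in \cite{KST}.

\part{Lie Algebras Containing Compact Operators}

The goal of this part is Theorem \ref{t:burnside}. Its analytic ingredient is Theorem \ref{t:ideal}.

\section{Preliminaries}

Throughout, $\X$ is a complex Banach space, and $\B(\X)$, $\K(\X)$, $\F(\X)$ denote the bounded, compact and finite rank operators on it. ``Closed'' refers to the norm, and ``weakly dense'' to the weak operator topology. We write $\sigma(a)$ for the spectrum and $\rho(a)$ for the spectral radius, and call $g$ \emph{unipotent} if $\sigma(g)=\{1\}$. A set of operators is \emph{irreducible} if its only closed invariant subspaces are $0$ and $\X$. It is \emph{triangularizable} if it leaves invariant a maximal chain of closed subspaces, and \emph{Volterra} if it consists of Volterra operators. The closure of a Volterra set is Volterra. For a linear space $A$ of operators put
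\[
\Nor A=\{D\in\B(\X):[D,A]\subset A\}.
\]

We use the following known results.

\begin{theorem}[Lomonosov \cite{Lom}; see also \cite{RR}]\label{t:lom}
In an irreducible operator algebra, every ideal containing a nonzero compact operator is weakly dense in $\B(\X)$, and no nonzero ideal is Volterra. Volterra algebras are triangularizable. The commutant of a non-scalar compact operator is reducible. On a Hilbert space $\Hs$, the only nonzero closed irreducible subalgebra of $\K(\Hs)$ is $\K(\Hs)$.
\end{theorem}

\begin{theorem}\label{t:volt}
\begin{enumerate}
\item[(i)] \cite{Tur,ST00} A Volterra semigroup or a Volterra Lie algebra generates a Volterra algebra.
\item[(ii)] \cite{ST05}, \cite[Theorems 2.4 and 2.5]{KST} If a closed Lie algebra $M\subset\K(\X)$ contains no nonzero finite rank operator, then $[M,M]$ is Volterra.
\end{enumerate}
\end{theorem}

Ringrose's theorem \cite[Chapter 7]{RR}, applied to a maximal chain of invariant subspaces, gives the next statement.

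\begin{lemma}\label{l:ring}
Let $a$ be a compact operator with $\rho(a)>0$ in the closed algebra generated by $M\subset\B(\X)$. Then there is a quotient of two closed $M$-invariant subspaces on which $M$ is irreducible and $a$ is not quasinilpotent.
\end{lemma}

By Vesentini's theorem \cite{Ves}, $\log\rho(a(z))$ is subharmonic for every entire operator function $a(z)$. Hence $\rho(a(z))$ vanishes either identically or only on a set of area zero. By Runge's theorem, a function holomorphic near a countable compact set is a uniform limit of polynomials on a neighbourhood of that set. The following observation goes back to \cite{Woj}.

\begin{lemma}\label{l:woj}
Let $a\in\CC1+\K(\X)$, and let the circle $|z|=r>0$ miss the countable set $\sigma(a)-\sigma(a)$. Then the Riesz projection $\Pi$ of $\ad a$ on $\B(\X)$ corresponding to $|z|>r$ has its range in $\F(\X)$.
\end{lemma}

\begin{proof}
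We may take $a$ compact. Let $Q$ be its Riesz projection for $|z|<r/2$. Then $1-Q$ has finite rank, and $\ad a$ has spectral radius less than $r$ on $Q\B(\X)Q$. So $Q(\Pi b)Q=\Pi(QbQ)=0$ for all $b$.
\end{proof}

Let $V$ be an infinite dimensional complex vector space, and let $W$ be a space of linear functionals separating its points. The operators $v\otimes w:u\mapsto w(u)v$ span an algebra $V\otimes W$. As a Lie algebra it is denoted by $\mathfrak{gl}(V,W)$, and its elements of trace zero form $\mathfrak{sl}(V,W)$. By a \emph{form} on $V$ we mean a nondegenerate bilinear form $\beta$ that is symmetric or alternating. Given a form, we take $W=\beta(V,\cdot)$ and denote by $\mathfrak{sk}(V,\beta)$ the orthogonal or symplectic Lie algebra of all $a\in V\otimes W$ that are \emph{skew}: $\beta(au,v)=-\beta(u,av)$. These Lie algebras are called \emph{classical}.

If $\ff$ is classical, then $[\ff,\ff]$ is simple, acts irreducibly on $V$ and has zero centralizer in $\ff$. Every bilinear form invariant under $\mathfrak{sk}(V,\beta)$ is a multiple of $\beta$. These standard facts follow from their matrix versions.

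\begin{theorem}[Baranov, Strade \cite{Bar,BS}]\label{t:bs}
A Lie algebra of finite rank transformations of an infinite dimensional complex vector space $V$ with no invariant linear subspaces other than $0$ and $V$ is classical.
\end{theorem}

\section{Normalizers of Volterra Algebras}\label{s:nor}

We first adjoin a single normalizing operator.

\begin{lemma}\label{l:one}
Let $A$ be a closed Volterra algebra and $D\in\Nor A$. Then $ae^D$ is quasinilpotent for every $a\in A$.
\end{lemma}

\begin{proof}
Assume that $\rho(ae^D)>0$. We pass to the quotient given by Lemma \ref{l:ring} and close the algebra induced by $A$. So we may suppose that $A\cup\{D\}$ is irreducible. The closed subspaces $A_t=Ae^{tD}=e^{tD}A$, $t\in\CC$, satisfy $A_sA_t\subset A_{s+t}$. Their span $U$ is a nonzero ideal of the irreducible algebra generated by $A$ and all $e^{tD}$, and is therefore weakly dense.

\begin{claim}
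$A$ contains a nonzero finite rank operator.
\end{claim}

By Vesentini's theorem there is $t$ such that neither $b_+=ae^{tD}$ nor $b_-=ae^{-tD}$ is quasinilpotent. Choose nonzero $f\in\X^*$ and $x\in\X$ with $fb_+=\lambda f$, $b_-x=\mu x$ and $\lambda\mu\neq0$. By density, $f(cx)\ne0$ for some $s$ and $c\in A_s$. The operator $\Theta:T\mapsto b_+Tb_-$ is compact \cite{Val} and leaves $A_s$ invariant. It is not quasinilpotent on $A_s$, because
\[
f(\Theta^n(c)x)=(\lambda\mu)^nf(cx).
\]
Hence $b_+c_0b_-=\kappa c_0$ for some $\kappa\neq0$ and nonzero $c_0\in A_s$. If $Q_\pm$ are the Riesz projections of $b_\pm$ for $|z|<|\kappa|^{1/2}$, then
\[
Q_+c_0Q_-=\kappa^{-n}(b_+Q_+)^nc_0(b_-Q_-)^n\to0.
\]
As $1-Q_\pm$ have finite rank, so do $c_0$ and $c_0e^{-sD}\in A$.

\begin{claim}
If $p\in A$ has the least nonzero rank, then $\tr(pu)=0$ for all $u\in U$.
\end{claim}

For $b\in A$ the operator $pb$ is nilpotent on $p\X$, so $\rank pbp<\rank p$. Thus $pAp=0$. Fix $b\in A$ and put $m(t)=pbe^{tD}$. For $1\le i\le j\le n$ the product $m(t_1)\cdots m(t_n)p$ contains a factor from $pA_{t_i+\dots+t_j}p$. So this entire function vanishes on the $N=n(n+1)/2$ distinct hyperplanes $t_i+\dots+t_j=0$, and it is divisible by the product of the corresponding linear forms. Consequently $m(t)^np$ has a zero of order at least $N$ at $t=0$, and the Schwarz lemma gives
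\[
\|m(t)^np\|\le2^{-n(n+1)/2}\|p\|\max_{|z|=2|t|}\|m(z)\|^n .
\]
Therefore the finite rank operator $m(t)$ is quasinilpotent, and $\tr m(t)=0$.

Since $U$ is weakly dense, the second claim forces $p=0$, which is absurd.
\end{proof}

\begin{theorem}\label{t:ideal}
If $M$ is a nonzero Volterra Lie algebra, then $\Nor M$ is reducible. In particular, every Lie algebra of bounded operators with a nonzero Volterra ideal is reducible.
\end{theorem}

\begin{proof}
The closed algebra $A$ generated by $M$ is Volterra by Theorem \ref{t:volt}, and $N=\Nor A$ is a closed Lie algebra containing $A$ and $\Nor M$. Let $\Gamma$ be the group generated by $\exp N$. Take $a\in A$ and $D_1,\dots,D_k\in N$, and put $g(z)=e^{zD_1}\cdots e^{zD_k}$. For small $z$ the Campbell--Hausdorff formula gives $g(z)\in\exp N$, so that $\rho(ag(z))=0$ by Lemma \ref{l:one}. By Vesentini's theorem this holds for all $z$.

Since $gAg^{-1}=A$ for $g\in\Gamma$, the set $\{ag:a\in A,\ g\in\Gamma\}$ is thus a Volterra semigroup. Its span is Volterra by Theorem \ref{t:volt}, and is a nonzero ideal of the algebra generated by $A\cup\Gamma$. So $\Gamma$ is reducible, and hence so is $N$.
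\end{proof}

\section{Irreducible Lie Algebras}\label{s:lie}

In this section $\X$ is infinite dimensional and $L\subset\B(\X)$ is an irreducible Lie algebra.

\begin{lemma}\label{l:finite}
Every nonzero closed Lie algebra $M\subset\K(\X)$ with $[L,M]\subset M$ contains a nonzero finite rank operator.
\end{lemma}

\begin{proof}
Otherwise $[M,M]$ is Volterra by Theorem \ref{t:volt}, and hence zero by Theorem \ref{t:ideal}. For $D\in L$ and $a\in M$ the operator $[D,a]$ then commutes with $a$, so it is quasinilpotent by the Kleinecke--Shirokov theorem. As $M$ is commutative, the span $[L,M]$ of these operators is a Volterra Lie algebra. It is normalized by $L$, so it is zero. Thus $L$ commutes with $M$, contrary to Theorem \ref{t:lom}.
\end{proof}

The next step follows the pattern of Clifford's theory. It leads from topological to algebraic irreducibility.

\begin{proposition}\label{p:cliff}
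Let $I\subset\F(\X)$ be a nonzero ideal of $L$. Then some dense $L$-invariant linear subspace of $\X$ can be identified with a tensor product $V\otimes Z$, where $\dim Z<\infty$, so that the following hold.
\begin{enumerate}
\item[(i)] Each $D\in L$ acts on it as $D'\otimes1+1\otimes D''$ with $\tr D''=0$. The map $D\mapsto D''$ is a bounded homomorphism onto an irreducible Lie algebra $\fs\subset\mathfrak{sl}(Z)$.
\item[(ii)] $I$ acts as $\ff\otimes1$, where $\ff$ is a classical Lie algebra on $V$. If $\ff=\mathfrak{sk}(V,\beta)$, then each $D'$ is the sum of a scalar and a skew transformation.
\item[(iii)] If $\dim Z=1$, so that $V\subset\X$, then the space $W$ associated with $\ff$ consists of continuous functionals, and their extensions separate the points of $\X$.
\end{enumerate}
\end{proposition}

\begin{proof}
The associative algebra $U$ generated by $I$ is normalized by $L$. So is its ideal $\{a\in U:\tr(aU)=0\}$, because $\tr([D,a]b)=-\tr(a[D,b])$. An element $a$ of this ideal has $\tr a^k=0$ for $k\ge2$ and is therefore nilpotent. By Theorem \ref{t:ideal} the ideal is zero, that is, the trace form of $U$ is nondegenerate.

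In particular, $U$ contains a non-nilpotent operator, and hence a nonzero idempotent. Let $e$ be one of least rank. The finite dimensional algebra $eUe$ has a nondegenerate trace form, so it is semisimple. Its only idempotents are $0$ and $e$, whence $eUe=\CC e$.

Put $V=Ue$ and $Z=e\X$. For nonzero $v\in V$ there is $b\in U$ with $\tr(ebv)=\tr(bv)\neq0$, and then $ebv$ is a nonzero multiple of $e$. So $V$ is an irreducible left $U$-module, and the maps $v\mapsto ebv\in\CC e$ separate its points. It follows that $v\otimes z\mapsto vz$ embeds $V\otimes Z$ in $\X$. For $D\in L$,
\[
D(vz)=([D,v]e)z+v(eDz).
\]
Hence $V\otimes Z$ is invariant and therefore dense, and $D$ has the form in (i), with $D''$ the trace-free part of $eD|Z$. This form is unique, so $D\mapsto D''$ is a homomorphism. If $Z_1\subset Z$ is nonzero and $\fs$-invariant, then $V\otimes Z_1$ is dense and $e$ maps it into $Z_1$. Thus $Z_1=Z$, which proves (i).

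An element of $I$ acts on $V$ by left multiplication, with finite rank. This action is irreducible because $I$ generates $U$, so Theorem \ref{t:bs} applies. Each $D'$ normalizes $\ff$. If $\ff=\mathfrak{sk}(V,\beta)$, then $\beta(D'u,v)+\beta(u,D'v)$ is consequently $\ff$-invariant, and so a multiple of $\beta(u,v)$. This proves (ii).

Let $\dim Z=1$. If $a\in I$ acts as $\sum v_i\otimes w_i$ with independent $v_i$, then the $w_i$ are continuous. Such functionals span $W$. The common kernel of their extensions is the common kernel of $I$, which is $L$-invariant and hence zero.
\end{proof}

We can now prove the main result of this part.

\begin{theorem}\label{t:burnside}
Let $L$ be a closed irreducible Lie algebra of operators on an infinite dimensional space $\X$, containing a nonzero compact operator. Then $I=L\cap\F(\X)$ is nonzero, so $L$ and $I$ have the structure described in Proposition \ref{p:cliff}.

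If $L\subset\K(\X)$, then $\dim Z=1$, and exactly one of the following holds on the dense invariant subspace $V\subset\X$.
\begin{enumerate}
\item[(a)] $I$ is $\mathfrak{gl}(V,W)$ or $\mathfrak{sl}(V,W)$ for a separating subspace $W\subset\X^*$. In this case $L$ is weakly dense in $\B(\X)$, and $L=\K(\X)$ if $\X$ is a Hilbert space.
\item[(b)] $I=\mathfrak{sk}(V,\beta)$ for a separately continuous form $\beta$, and all operators in $L$ are skew.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{l:finite} for $M=L\cap\K(\X)$. Let $L\subset\K(\X)$ and suppose that $\dim Z>1$. An irreducible subalgebra of $\mathfrak{sl}(Z)$ is then nonzero and semisimple, so there are $a,b\in L$ with $[a'',b'']=b''\ne0$. Take $\Pi$ as in Lemma \ref{l:woj} with $r<1$. By Runge's theorem $\Pi=\lim p_n(\ad a)$ for polynomials with $p_n(1)\to1$. Hence $\Pi b\in L$ and $(\Pi b)''=b''$. But $\Pi b$ has finite rank, so $(\Pi b)''=0$. This contradiction shows that $\dim Z=1$.

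Suppose that $I\supset\mathfrak{sl}(V,W)$. Finitely many independent vectors of $\X$ can be sent to any prescribed vectors of $V$ by an element of $V\otimes W$. Its trace can be made zero by adding some $v\otimes w$ with $w$ vanishing on the given vectors. So $L$ is weakly dense. On a Hilbert space $V\otimes W$ is norm dense in $\K(\X)$, so $L$ contains the closure of $[\K(\X),\K(\X)]$, which is $\K(\X)$.

Suppose that $I=\mathfrak{sk}(V,\beta)$. By Proposition \ref{p:cliff}(iii), $\beta(u,v)$ extends by continuity to pairs with one entry in $V$ and the other in $\X$. For $D\in L$ there is $\lambda$ such that $\beta(Du,v)=\beta(u,(\lambda-D)v)$ on $V$. Hence
\[
\beta(p(D)u,v)=\beta(u,p(\lambda-D)v)
\]
for all polynomials $p$. Assume that $\lambda\neq0$, and let $p$ tend, near $\sigma(D)\cup\sigma(\lambda-D)$, to the indicator function of a suitable small disc about $0$. We obtain $\beta(Qu,v)=\beta(u,Q'v)$, where $1-Q$ and $Q'$ have finite rank. Then $\beta(u,v)=\beta((1-Q)u,v)+\beta(u,Q'v)$ has finite rank, which is impossible. So $D$ is skew. Skewness is a weakly closed condition that fails for $1$, so (a) and (b) exclude each other.
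\end{proof}

\begin{example}
All the cases occur. A classical Lie algebra built on a dense $V\subset\X$ and a separating $W\subset\X^*$ is irreducible, since every nonzero invariant subspace contains $V$. Bounded forms give the orthogonal and symplectic algebras of \cite{Har}, but one may also take $\beta(u,v)=\sum\lambda_nu_nv_n$ on the finitely supported sequences in $\ell^2$, with arbitrary $\lambda_n\ne0$. Every irreducible $\fs\subset\mathfrak{sl}(Z)$ arises from the Lie algebra $\K(\ell^2)\otimes1+1\otimes\fs$.
\end{example}

\begin{corollary}\label{c:min}
Let $L$ and $I$ be as in the first assertion of Theorem \ref{t:burnside}, and put $I_0=[I,I]$. Every nonzero subspace $M\subset L\cap\K(\X)$ with $[I_0,M]\subset M$ contains $I_0$. The ideal $I_0$ is not triangularizable, and it is irreducible if $L\subset\K(\X)$.
\end{corollary}

\begin{proof}
The centralizer of $I_0$ in $L\cap\K(\X)$ is a closed ideal of $L$ that meets $I$ in zero. By Lemma \ref{l:finite} it is zero. So $M\cap I_0\supset[I_0,M]$ is a nonzero ideal of the simple Lie algebra $I_0$, and $M\supset I_0$. Since $I_0=[I_0,I_0]$ contains non-nilpotent finite rank operators, it is not triangularizable. If $\dim Z=1$, it is irreducible as in the example.
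\end{proof}

\part{Unipotent Groups}\label{p:groups}

This part leads to Theorem \ref{t:kolchin}. We reduce it to a finitely generated irreducible group on a Hilbert space and then show that no such group exists.

\section{Hilbert Space Models and Determinants}\label{s:tools}

The first lemma replaces the approximation property.

\begin{lemma}\label{l:model}
Let $a_1,\dots,a_d\in\K(\X)$ and $x\in\X$. There is a Hilbert space $\Hs$, continuously embedded in $\X$ and containing $x$, which is invariant under the $a_i$ and on which they are compact.
\end{lemma}

\begin{proof}
Put $\theta_k=(2d)^{-k}$ for $k\ge1$. Choose finite dimensional subspaces $Z_k\ni x$ such that $\dist(a_iv,Z_k)\le\theta_k^2\|v\|$ for all $v$ and $i$. In $Z_k$ choose a basis whose norms sum to at most $2^{-k}$. Choose $c_k\ge k$ so that the coordinates of any $z\in Z_k$ have $\ell^2$-norm at most $c_k\|z\|$.

We construct vectors $e_j$ indexed by the nodes of a countable forest $J$. Its roots carry all the chosen basis vectors. A node with $e_j=0$ has no children. If $e_j\ne0$, let $k(j)$ be the largest $k$ with $c_k\|e_j\|^{1/2}\le1$, or $1$ if there is none. Give $j$ the children $j1,\dots,jd$, with vectors satisfying
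\[
a_ie_j=z_{ji}+\theta_{k(j)}e_{ji},\qquad z_{ji}\in Z_{k(j)},\qquad\|e_{ji}\|\le\theta_{k(j)}\|e_j\|.
\]
The sum of the norms at least halves from each generation to the next, so $\sum\|e_j\|\le2$. Thus $Q\delta_j=e_j$ defines a bounded operator $Q:\ell^2(J)\to\X$ whose range contains $x$.

Let $\tilde z_{ji}\in\ell^2(J)$ be the coordinate vector of $z_{ji}$ in the basis of $Z_{k(j)}$. Put $\tilde a_i\delta_j=\tilde z_{ji}+\theta_{k(j)}\delta_{ji}$ if $e_j\neq0$, and $\tilde a_i\delta_j=0$ otherwise. Since $\|e_j\|\to0$, we have $k(j)\to\infty$, and $\|\tilde z_{ji}\|\le(\|a_i\|+1)\|e_j\|^{1/2}$ for all but finitely many $j$. So $\tilde a_i$ is the sum of a Hilbert--Schmidt operator and a weighted shift with weights tending to zero. It is therefore compact, and $Q\tilde a_i=a_iQ$. Take $\Hs=\ell^2(J)/\ker Q$.
\end{proof}

The second lemma uses perturbation determinants in the manner of \cite{GK}. It is important that its first bound depends only logarithmically on $\|D\|$.

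\begin{lemma}\label{l:det}
Let $S$ and $D$ be Hilbert space operators with $\|S\|\le\eta$, $\rho(S+D)\le\eta$ and $\rank D\le R$, where $\eta>0$. Put $\Lambda=1+\|D\|/\eta$. Then
\[
|\tr D|\le4\eta R\log\Lambda,\qquad\|(S+D)^k\|\le2\Lambda^{4R}(4\eta)^k\quad(k\ge0).
\]
\end{lemma}

\begin{proof}
For $|z|\le1/(2\eta)$ we factor the invertible operator
\[
1-z(S+D)=(1-zS)(1-F(z)),\qquad F(z)=z(1-zS)^{-1}D.
\]
Here $\|F(z)\|\le\|D\|/\eta$. The function $\Delta(z)=\det(1-F(z))$ has no zeros, and $|\Delta|\le\Lambda^R$, $\Delta(0)=1$, $\Delta'(0)=-\tr D$. So $h=R\log\Lambda-\log|\Delta|$ is a nonnegative harmonic function. Harnack's inequalities give $|\tr D|=|\nabla h(0)|\le4\eta h(0)$, which is the first bound. For $|z|\le1/(4\eta)$ they give $h(z)\le3h(0)$, that is, $|\Delta(z)|\ge\Lambda^{-2R}$.

The operator $1-F(z)$ is the orthogonal sum of an identity and an operator on a space of dimension at most $2R$. The singular values of the latter are at most $\Lambda$ and have product $|\Delta(z)|$. Hence $\|(1-z(S+D))^{-1}\|\le2\Lambda^{4R}$ for $|z|\le1/(4\eta)$, and Cauchy's estimate gives the second bound.
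\end{proof}

\section{Iterated Commutators in an Irreducible Group}\label{s:comm}

From here through Lemma \ref{l:none} we work under the following assumption.
\begin{enumerate}
\item[$(*)$] \emph{$\Hs$ is an infinite dimensional Hilbert space, and $G\subset1+\K(\Hs)$ is a finitely generated irreducible group of unipotent operators.}
\end{enumerate}
Fix a homomorphism $\pi$ of a free group $\Phi$ of finite rank onto $G$. Let $\Sigma$ consist of the free generators and their inverses. We write $(g,h)=ghg^{-1}h^{-1}$, and $G'$ is the commutator subgroup.

\begin{lemma}\label{l:q}
There are $q\in\spn G'$ and a rank one idempotent $P=x\otimes f$ such that $qP=Pq=P$, $\|q-P\|\le1/4$, and $f(\pi(s)x)\ne0$ for all $s\in\Sigma$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:lom}, $G$ is not commutative. So the closed span $A$ of $G'-1$ is a nonzero algebra of compact operators. For $g\in G$ it is invariant under the unipotent operator $\Ad g:T\mapsto gTg^{-1}$, and hence under $\ad\log g=\log\Ad g$. The closed Lie algebra $\K(\Hs)\cap\Nor A$ thus contains $\log G$ and is irreducible. Its ideal $A$ is irreducible by Corollary \ref{c:min}, so $A=\K(\Hs)$.

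As the operators $\pi(s)-1$ are compact, some rank one orthogonal projection $P_0$ has $\tr(P_0\pi(s))\ne0$ for all $s$. An element of $\spn G'$ close enough to $P_0$ has a simple eigenvalue near $1$, with Riesz projection $P$ near $P_0$. Dividing it by this eigenvalue gives $q$.
\end{proof}

The spaces $V=\spn Gx$ and $W=\spn fG$ are dense in $\Hs$ and $\Hs^*$. Let $\R$ be the algebra generated by $G$ and $P$. Then $\I=V\otimes W$ is an ideal of $\R$, and it is dense in $\K(\Hs)$. We shall use the seminorms
\[
\nu(T)=\sup_{g,h\in G}\frac{|f(gThx)|}{\|g\|\|h\|}\le\|P\|\|T\|,\qquad
\omega(D)=\sup_{h\in G}\frac{|\tr(Dh)|}{\|h\|}\le\|D\|_1 ,
\]
where $T$ is bounded, $D$ has finite rank, and $\|\cdot\|_1$ is the trace norm.

\begin{lemma}\label{l:semi}
There are $C>0$ and $0<\alpha<1$ such that, for all $D\in\F(\Hs)$,
\begin{equation}\label{e:holder}
\nu(D)\le C\,\omega(D)^\alpha\|D\|_1^{1-\alpha}.
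\end{equation}
If $S+D\in G$, then
\begin{equation}\label{e:omega}
\omega(D)\le4\max(1,\|S\|)\,(\rank D)\log(1+\|D\|).
\end{equation}
\end{lemma}

\begin{proof}
Write $q=\sum\lambda_jh_j$ with $h_j\in G'$, and put $Q=2+\sum|\lambda_j|\|h_j\|$. Since $q^k-P=(q-P)^k$ for $k\ge1$,
\[
|f(Dx)|=|\tr(DP)|\le Q^k\omega(D)+4^{-k}\|D\|_1 .
\]
Take the least $k\geq1$ with $(4Q)^k\omega(D)\ge\|D\|_1$, or let $k\to\infty$ if $\omega(D)=0$. We get $|f(Dx)|\le2Q\,\omega(D)^\alpha\|D\|_1^{1-\alpha}$ with $\alpha=\log4/\log(4Q)$. Applied to $gDh$, this gives \eqref{e:holder}, because $\omega(gDh)\le\|g\|\|h\|\omega(D)$.

If $S+D\in G$ and $h\in G$, then $\rho(Sh+Dh)=1\le\|h\|$. So \eqref{e:omega} follows from Lemma \ref{l:det} with $\eta=\max(1,\|S\|)\|h\|$.
\end{proof}

For $0<\eps\le1/16$, an \emph{$\eps$-companion} of $\pi$ is a homomorphism $\pi_0$ of $\Phi$ into the invertible elements of $\R$ such that
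\[
\|\pi_0(s)-1\|\le\eps/2,\qquad F_s:=\pi(s)-\pi_0(s)\in\I\qquad(s\in\Sigma).
\]
Companions exist. Indeed, density of $\I$ allows us to choose $\pi_0$ as close to $1$ as we wish on the free generators. The conditions then hold for their inverses too, since the inverse of an invertible element of $1+\I$ lies in $1+\I$.

For a word $w$ in the alphabet $\Sigma$ put $D_w=\pi(w)-\pi_0(w)$. Telescoping gives $D_w=\sum_{w=usv}\pi_0(u)F_s\pi(v)$, so $\rank D_w\le r|w|$, where $r=\max(1,\max_s\rank F_s)$ and $|w|$ is the length. Telescoping $\pi(v)$ in the opposite direction gives
\begin{equation}\label{e:exp}
D_w=\sum_{w=usv}\pi_0(u)F_s\pi_0(v)+\sum_{w=usw's'v}\pi_0(u)F_s\pi(w')F_{s'}\pi_0(v).
\end{equation}
The sums run over the choices of one or two letter positions in $w$. They have at most $|w|^2$ terms in all.

Define sets of unreduced words by
\[
\Cm_1=\Sigma,\qquad\Cm_{n+1}=\{(s,c):s\in\Sigma,\ c\in\Cm_n\}.
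\]
A word in $\Cm_n$ has length less than $2^{n+1}$. A \emph{segment} of a word is a possibly empty block of consecutive letters. The first estimate below is Zassenhaus's contraction of commutators \cite{Zas}. The second says that the whole path of a commutator remains under control. An \emph{algebra norm} is a submultiplicative norm with $|1|=1$.

\begin{lemma}\label{l:zas}
Let $|\cdot|$ be an algebra norm on $\R$ with $|\pi_0(s)-1|\le\eps\le1/16$ for $s\in\Sigma$, and let $c\in\Cm_n$. Then $|\pi_0(c)^{\pm1}-1|\le(8\eps)^n$. Moreover, $|\pi_0(w)|\le3\cdot4^n$ for every segment $w$ of $c^t$, provided $1\le t\le(8\eps)^{-n}$.
\end{lemma}

\begin{proof}
The first estimate follows by induction from $(g,h)-1=[g-1,h-1]g^{-1}h^{-1}$ and $(g,h)^{-1}=(h,g)$. In particular, $|\pi_0(c)^{\pm1}|\le2$ for all $c\in\bigcup\Cm_k$.

A nonempty initial segment of $c=(s,c')$ is equal in $\Phi$ to $su$ or to $cu$, where $u$ is an initial segment of $c'$. By induction, an initial segment of $c\in\Cm_n$ is a product of at most $n$ elements of $\bigcup\Cm_k$. A segment $w$ of $c^t$ equals $u^{-1}c^jv$, with initial segments $u,v$ of $c$ and $0\le j\le t$. Hence $|\pi_0(w)|\le2^n(1+(8\eps)^n)^t2^n\le3\cdot4^n$.
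\end{proof}

The obvious bound for $\|\pi(c)\|$ is doubly exponential in $n$. We improve it by estimating the norm through a smaller power of itself.

\begin{lemma}\label{l:growth}
For each integer $K\ge1$ there is $M_K\ge1$ such that $\|\pi(w)\|\le M_K^n$ whenever $c\in\Cm_n$ and $w$ is a segment of $c^{K^n}$.
\end{lemma}

\begin{proof}
Fix an $\eps$-companion with $\eps=1/(16K)$. In this proof $a\lesssim b$ means that $a\le M^nb$, with $M$ independent of $n$, $c$ and $w$. Let $\mu\ge1$ be the maximum of $\|\pi(w)\|$ over the segments $w$ of $c^{K^n}$. For each of them
\[
|w|\lesssim1,\qquad\rank D_w\lesssim1,\qquad\|\pi_0(w)\|\lesssim1,\qquad\|D_w\|_1\lesssim\mu.
\]
As $\log(1+t)\le t^{1/2}$, \eqref{e:omega} gives $\omega(D_w)\lesssim\mu^{1/2}$. By \eqref{e:holder},
\[
\nu(\pi(w))\le\nu(\pi_0(w))+\nu(D_w)\lesssim\mu^{1-\alpha/2}.
\]
Since $F_s,F_{s'}\in V\otimes W$, the norm $\|F_sTF_{s'}\|$ is bounded by a constant times $\nu(T)$. The words $u,v,w'$ in \eqref{e:exp} are again segments of $c^{K^n}$. So that formula yields $\|\pi(w)\|\lesssim\mu^{1-\alpha/2}$ for every segment $w$. Thus $\mu\lesssim\mu^{1-\alpha/2}$, that is, $\mu\lesssim1$.
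\end{proof}

Put $y_c=\pi(c)-1$ and $E_c=\pi_0(c)-1$, so that $y_c=E_c+D_c$. The next proof shows that the powers of $\pi(c)$ behave, over a very long range, like a polynomial of small degree with small traces.

\begin{lemma}\label{l:decay}
$\max_{c\in\Cm_n}\nu(y_c)^{1/n}\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix an integer $K\ge13$ and an $\eps$-companion with $8\eps=(16K^2M_K)^{-1}$. Let $n$ be large and $c\in\Cm_n$, and drop the subscript $c$. Put
\[
N=K^n,\qquad\eta=(8\eps)^n,\qquad R=r2^{n+1},\qquad m=20R.
\]
Then $\|E\|\le\eta$, $\rank D\le R$, $1+\|D\|\le M_K^n+3\le\eta^{-1}$, and $4\eta N\le\eta^{1/2}\le1/2$. For integers $0\le t\le N$ let
\[
S_t=\sum_{0\le j<t}\pi(c)^j=\sum_{k\ge0}\binom t{k+1}y^k .
\]
By Lemma \ref{l:growth}, $\|S_t\|\le NM_K^n\le\eta^{-1}$. We have $\pi(c)^t=(1+ES_t)+DS_t$ with $\|1+ES_t\|\le2$. So \eqref{e:omega} gives, for large $n$,
\begin{equation}\label{e:st}
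\omega(DS_t)\le8R\log(1+\eta^{-2})\le3^n .
\end{equation}

Since $y$ is quasinilpotent, Lemma \ref{l:det} applies to $E+D$, with $\Lambda\le\eta^{-2}$. It gives $\|y^k\|\le2\eta^{-8R}(4\eta)^k$. Hence the terms of $S_t$ with $k\ge m$ have total norm at most
\[
\sum_{k\ge m}2N\eta^{k/2-8R}\le4N\eta^{2R}\le\eta^{2R-1}.
\]
Their contribution to $DS_t$ has trace norm at most $R\eta^{2R-2}\le1$. For $h\in G$, consider the polynomial
\[
p(t)=\|h\|^{-1}\sum_{0\le k<m}\binom t{k+1}\tr(Dy^kh).
\]
Its degree is at most $m$, and by \eqref{e:st} we have $|p(t)|\le3^n+1$ for $t=0,1,\dots,N$.

We pass from the integers to the interval as in \cite{EZ}. With maxima taken over $[0,N]$, Markov's inequality says that $\max|p'|\le2m^2N^{-1}\max|p|$. Also $\max|p|\le3^n+1+\frac12\max|p'|$. Since $m^2=O(4^n)$, for large $n$ these give $\max|p|\le2(3^n+1)$, and then
\[
\frac{|\tr(Dh)|}{\|h\|}=|p(1)-p(0)|\le\frac{4m^2(3^n+1)}N\le\Big(\frac{13}K\Big)^n .
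\]
So $\omega(D)\le(13/K)^n$. On the other hand, $\|D\|_1\le R(M_1^n+2)\le(3M_1)^n$ for large $n$. By \eqref{e:holder},
\[
\nu(y)\le\|P\|K^{-n}+C\big(3M_1(13/K)^\alpha\big)^n .
\]
This is uniform in $c\in\Cm_n$, and neither $M_1$ nor $\alpha$ depends on $K$. As $K$ is arbitrarily large, the lemma follows.
\end{proof}

\section{The Triangularization Theorem}\label{s:kolchin}

Lemma \ref{l:decay} concerns matrix coefficients only. We turn it into a norm estimate by the renorming device of Rota and Strang \cite{RS}. The new norm need not be equivalent to the old one. Put $B=2\max(\|P\|,\max_s\|\pi(s)\|)$.

\begin{lemma}\label{l:norm}
For each $0<\delta<1/2$ there is an algebra norm $|\cdot|$ on $\R$ such that
\[
|\pi(s)|\le B\quad(s\in\Sigma),\qquad|P|\le B,\qquad|q-P|\le1/2,
\]
and $|y_c|\le\delta^n$ for all sufficiently large $n$ and all $c\in\Cm_n$.
\end{lemma}

\begin{proof}
Fix an $\eps$-companion with $600M_1\eps=\delta^2$. The finitely many operators
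\[
\pi(s)/B,\qquad P/B,\qquad2(q-P),\qquad(\pi_0(s)-1)/\eps\qquad(s\in\Sigma)
\]
have norm at most $1/2$ and generate $\R$. Let $\U$ be the absolutely convex hull of all their products, including $1$. Its gauge $\|\cdot\|_\U$ is an algebra norm on $\R$, to which Lemma \ref{l:zas} applies. For $T\in\R$ and $D\in\I$ put
\begin{align*}
\nu_\U(T)&=\sup\{|f(aTbx)|:a,b\in\U\},\\
\|D\|_\wedge&=\inf\Big\{\sum|\lambda_j|:D=\sum\lambda_ja_jPb_j,\ a_j,b_j\in\U\Big\},
\end{align*}
where the sums are finite.

\begin{claim}
$\nu_\U(D_c)\le(9\eps)^n$ and $\|D_c\|_\wedge\le(65M_1)^n$ for large $n$ and $c\in\Cm_n$.
\end{claim}

Norm $V$ by $\|v\|_*=\inf\{\sum|\lambda_j|\|g_j\|:v=\sum\lambda_jg_jx,\ g_j\in G\}$, and $W$ likewise. Then $|w(Tv)|\le\|w\|_*\|v\|_*\nu(T)$. The elements of $G$ and the operator $P$ are bounded for these norms, and hence so is each element of $\R$. Thus there is $C_1\geq2$ such that
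\[
|f(aTbx)|\le\min\big(C_1^k\nu(T),\,2^{-k}\|P\|\|T\|\big)
\]
whenever $a$ and $b$ are products of the listed generators with $k$ factors in all. Define $\gamma\in(0,1)$ by $C_1^\gamma=2^{1-\gamma}$. Then $\nu_\U(T)\le\nu(T)^\gamma(\|P\|\|T\|)^{1-\gamma}$. Lemmas \ref{l:growth} and \ref{l:decay} now give $\max_{c\in\Cm_n}\nu_\U(y_c)^{1/n}\to0$. Together with $\nu_\U(E_c)\le\|P\|(8\eps)^n$, this proves the first bound.

The operators $F_sTF_{s'}$ lie in a fixed finite dimensional subspace of $\I$, so their $\wedge$-norms are at most a constant times $\|T\|$. By Lemmas \ref{l:zas} and \ref{l:growth}, each of the at most $4^{n+1}$ terms of \eqref{e:exp} for $w=c$ has $\wedge$-norm $O(16^nM_1^n)$. This proves the second bound.

\begin{claim}
For $a_0,\dots,a_k\in\U$ and $T_1,\dots,T_k\in\I$,
\[
|f(a_0T_1a_1\cdots T_ka_kx)|\le\|P\|^2\prod_j\big(\nu_\U(T_j)\|T_j\|_\wedge\big)^{1/2}.
\]
\end{claim}

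Suppose each $T_j$ with odd $j$ is replaced by an operator $aPb$ with $a,b\in\U$. The expression then splits into one factor $f(a'T_jb'x)$ for each even $j$ and at most two factors $f(a'x)$, all with $a',b'\in\U$. So the left side is at most
\[
\|P\|^2\prod_{j\text{ odd}}\|T_j\|_\wedge\prod_{j\text{ even}}\nu_\U(T_j).
\]
The same holds with the parities exchanged. The geometric mean of the two bounds is the claim.

Since $9\cdot65<600$ and $8\eps<\delta$, there is $n_0$ such that, for $n\ge n_0$ and $c\in\Cm_n$,
\[
2\delta^{-n}E_c\in\U,\qquad\big(\nu_\U(D_c)\|D_c\|_\wedge\big)^{1/2}\le\delta^n/2 .
\]
Let $\mathcal S$ be the semigroup generated by $\U$ and all these operators $2\delta^{-n}D_c$. By the second claim, $|f(ax)|\le\|P\|^2$ for $a\in\mathcal S$. Hence $|v|=\sup_{a\in\mathcal S}|f(av)|$ is finite on $V=\R x$. It is a norm, because $W$ separates points, and every element of $\mathcal S$ is a contraction for it. The associated operator norm on $\R$ has the required properties.
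\end{proof}

\begin{lemma}\label{l:none}
No group satisfies $(*)$.
\end{lemma}

\begin{proof}
Take a norm from Lemma \ref{l:norm}, with $\delta$ to be chosen at the end. Put $\tau(T)=|TP|+|PT|$ and, for large $n$,
\[
t_n=\sup\{\tau(y_c):c\in\Cm_k,\ k\ge n\}\le2B\delta^n,\qquad e_n=t_{n+2}+\delta^nt_{n+1}.
\]
Both sequences are nonincreasing. Let $c\in\Cm_n$ and $u=\pi(c)$, so that $|u^{\pm1}|\le2$. Below, $O(e_n)$ stands for a number or an operator whose size in $|\cdot|$ is at most a constant times $e_n$. \emph{The constants do not depend on $\delta$, $n$ or $c$.}

\begin{claim}
$\tau((h,u)-1)=O(e_n)$ for each fixed $h\in G'$.
\end{claim}

Conjugation by $s\in\Sigma$ replaces each factor $c'$ of a product by $(s,c')c'$. So, for a fixed word $w=s_1\cdots s_k$, the element $(w,c)$ is a product of $2^k-1$ factors. Among them are $(s_1,c),\dots,(s_k,c)$, and the others belong to $\bigcup_{j\ge n+2}\Cm_j$. Apply $\pi$ and expand in the corresponding operators $y$. A product of two or more of these has $\tau$-value at most $2\delta^nt_{n+1}$. Hence
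\[
\tau\Big(\pi((w,c))-1-\sum_{j=1}^ky_{(s_j,c)}\Big)=O(e_n).
\]
For $w=ss^{-1}$ this says that $\tau(y_{(s,c)}+y_{(s^{-1},c)})=O(e_n)$. Any $h\in G'$ is $\pi(w)$ for a word $w$ in which each $s$ occurs as often as $s^{-1}$. The claim follows.

\begin{claim}
$Pu(1-P)=O(e_n)$ and $(1-P)u^{-1}P=O(e_n)$.
\end{claim}

For $z=(h,u)-1$ we have
\[
Pzuh=P(hu-uh),\qquad u^{-1}h^{-1}zP=(h^{-1}u^{-1}-u^{-1}h^{-1})P.
\]
As $q\in\spn G'$ and $Pq=qP=P$, the first claim gives $Pu(1-q)=O(e_n)$ and $(1-q)u^{-1}P=O(e_n)$. Now $1-q$ is the product of the commuting operators $1-P$ and $1-(q-P)$, and $|q-P|\le1/2$. So $|Pu(1-P)|\le2|Pu(1-q)|$, and similarly on the other side.

\begin{claim}
$\tau(y)=O(e_n)$ for $y=y_{(s,c)}$, $s\in\Sigma$.
\end{claim}

Put $g=\pi(s)^{-1}$, so that $gy=ugu^{-1}-g$. By the second claim,
\[
P=Puu^{-1}P=PuPu^{-1}P+O(e_n),\qquad Pugu^{-1}P=f(gx)PuPu^{-1}P+O(e_n).
\]
Since $PgP=f(gx)P$, it follows that $PgyP=O(e_n)$.

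Next apply the second claim to $(s,c)\in\Cm_{n+1}$. It gives $Py(1-P)=O(e_n)$ and $(1-P)(1+y)^{-1}P=O(e_n)$. We have $(1+y)^{-1}=1-y+(1+y)^{-1}y^2$ and $|y^2P|\le\delta^nt_{n+1}$, so $(1-P)yP=O(e_n)$. Therefore
\[
f(gx)PyP=PgyP-Pg(1-P)yP=O(e_n).
\]
As $f(gx)\ne0$, the claim is proved.

The last claim yields $t_{n+1}\le C(t_{n+2}+\delta^nt_{n+1})$ for large $n$, where $C\ge1$ does not depend on $\delta$. Choose $\delta<1/(2C)$. For large $n$ we then have $t_n\le2Ct_{n+1}$, whence
\[
t_n\le(2C)^kt_{n+k}\le2B(2C\delta)^k\to0\qquad(k\to\infty).
\]
So $t_n=0$, and the subgroup generated by $\bigcup_{k\ge n}\pi(\Cm_k)$ fixes $x$. This subgroup is normal, because $scs^{-1}=(s,c)c$. It therefore fixes the dense subspace $V$ pointwise and is trivial.

Let $k$ be the largest index with $\pi(\Cm_k)\neq\{1\}$. An element $g\ne1$ of $\pi(\Cm_k)$ commutes with all generators. So $G$ commutes with the nonzero compact operator $g-1$, contrary to Theorem \ref{t:lom}.
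\end{proof}

We arrive at Kolchin's theorem for compact operators.

\begin{theorem}\label{t:kolchin}
Let $G$ be a group of operators on a complex Banach space such that $g-1$ is a Volterra operator for every $g\in G$. Then $\spn(G-1)$ is a Volterra algebra, and $G$ is triangularizable.
\end{theorem}

\begin{proof}
The span is an algebra of compact operators. Suppose that one of its elements $a$ has a nonzero eigenvalue, with eigenvector $x$. Choose $g_1,\dots,g_d\in G$, closed under inversion, with $a\in\spn\{g_i-1\}$, and let $G_1$ be the group they generate. Apply Lemma \ref{l:model} to the operators $g_i-1$ and to $x$. For $g\in G_1$ the operator $g-1$ is compact on $\Hs$ and has no nonzero eigenvalue there, since it has none on $\X$. So $G_1$ is unipotent on $\Hs$, while $a$ is not quasinilpotent on $\Hs$.

Lemma \ref{l:ring} gives a Hilbert space quotient on which $G_1$ is irreducible and $a\ne0$. Kolchin's theorem \cite{Kol} excludes a quotient of finite dimension, and Lemma \ref{l:none} excludes one of infinite dimension. Hence the algebra is Volterra, and it is triangularizable by Theorem \ref{t:lom}.
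\end{proof}

\section{Consequences}\label{s:cons}

To treat unipotent normal subgroups we need a multiplicative form of Lemma \ref{l:one}.

\begin{lemma}\label{l:mult}
Let $A$ be a closed Volterra algebra, and let $g$ be invertible with $gAg^{-1}=A$. If $g$ is unipotent or belongs to $\CC1+\K(\X)$, then $Ag$ is Volterra.
\end{lemma}

\begin{proof}
For unipotent $g$ we have $\log g\in\Nor A$, as in Lemma \ref{l:q}, and Lemma \ref{l:one} applies. Let $g\in\CC1+\K(\X)$, and assume that $\rho(ag)>0$ for some $a\in A$. By Lemma \ref{l:ring} and Theorem \ref{t:lom} we may suppose that the sets $Ag^k$, $k\in\mathbb Z$, span a weakly dense algebra.

Some ray from $0$ misses $\sigma(g)$. Let $D=\log g$ for a branch on its complement. Then $\Omega=\sigma(D)-\sigma(D)$ is a countable compact subset of the strip $|\operatorname{Im}z|<2\pi$. Take $\Pi$ from Lemma \ref{l:woj} for $D$, with $r<\pi$ so small that the closed discs of radius $r$ about $\pm2\pi i$ miss $\Omega$. Then $\Pi$ and $(1-\Pi)\ad D$ are holomorphic functions of $\Ad g=e^{\ad D}$, so they preserve $A$ by Runge's theorem. Hence $D$ normalizes the closed algebra generated by $(1-\Pi)A$. By Lemma \ref{l:one}, $((1-\Pi)b)g^k$ is quasinilpotent for all $b\in A$ and $k\in\mathbb Z$. In particular, the finite rank operator $p=\Pi a\in A$ is nonzero.

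Let $b\in A$ have finite rank. Then so does $(1-\Pi)b$, and $\tr(((1-\Pi)b)g^k)=0$. Moreover, $\Ad g-1$ is invertible on the range of $\Pi$. So $\Pi b=gb'g^{-1}-b'$ with $b'$ of finite rank, and $\tr((\Pi b)g^k)=0$. Thus $\tr(bg^k)=0$. Taking $b\in pA$ and using weak density, we get $p=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:normal}
Let $G$ be a group of invertible operators, each of which is unipotent or belongs to $\CC1+\K(\X)$. If $G$ has a nontrivial normal subgroup $N\subset1+\K(\X)$ of unipotent operators, then $G$ is reducible. In particular, a group of unipotent operators is reducible as soon as $g-1$ is compact for one element $g\ne1$.
\end{theorem}

\begin{proof}
The closed span $A$ of $N-1$ is a Volterra algebra by Theorem \ref{t:kolchin}. By Lemma \ref{l:mult}, $\bigcup_{g\in G}Ag$ is a Volterra semigroup. Its span is a nonzero Volterra ideal of the algebra generated by $A\cup G$, so $G$ is reducible. For the last assertion take $N=G\cap(1+\K(\X))$.
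\end{proof}

For matrices the following criterion is known; see \cite{Gur,RR}.

\begin{corollary}
For a group $G$ of invertible operators in $\CC1+\K(\X)$ the following are equivalent.
\begin{enumerate}
\item $G$ is triangularizable.
\item Every pair of elements of $G$ is triangularizable.
\item The commutator subgroup $G'$ consists of unipotent operators.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). Under (2), Ringrose's theorem shows that commutators are unipotent and that products of unipotent elements of $G$ are unipotent, which gives (3). Condition (3) passes to quotients of invariant subspaces. So it remains to deduce from it that $G$ is reducible when $\dim\X>1$. If $G'=\{1\}$, this follows from Theorem \ref{t:lom}. Otherwise it follows from Theorem \ref{t:normal}, since $G'\subset1+\K(\X)$.
\end{proof}

\part{Jordan Algebras and Gradings}\label{p:jordan}

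We return to the systems studied in \cite{KST}. The main result here is Theorem \ref{t:jordan}.

\section{Irreducible Jordan Algebras}

A \emph{Jordan algebra} is a subspace $J\subset\B(\X)$ closed under $a\circ b=ab+ba$. We use two results of Kennedy, Shulman and Turovskii \cite[Corollary 11.1 and Lemma 11.2]{KST}. First, a Volterra Jordan algebra is triangularizable. Second, for a Jordan ideal $N$ of $J$, the spaces
\begin{equation}\label{e:chain}
N+[N,N]\ \subset\ N+[J,N]\ \subset\ J+[J,J]
\end{equation}
are Lie algebras, each an ideal of the next. The following lemma removes the compactness of $J$ from \cite[Theorem 11.3]{KST}.

\begin{lemma}\label{l:jideal}
A Jordan algebra $J$ of bounded operators on an infinite dimensional space is reducible if it has a nonzero Volterra ideal $N$.
\end{lemma}

\begin{proof}
Otherwise Corollary \ref{c:min} applies to the closure of $J+[J,J]$. It shows first that the closure of $N+[J,N]$ contains $I_0$, and then that the closure of $N+[N,N]$ does. The latter is triangularizable and $I_0$ is not, a contradiction.
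\end{proof}

\begin{theorem}\label{t:jordan}
Let $J$ be a closed irreducible Jordan algebra on an infinite dimensional space $\X$, containing a nonzero compact operator. Then there is a dense $J$-invariant subspace $V\subset\X$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $J\cap\F(\X)=V\otimes W$ for a separating subspace $W\subset\X^*$, and $J$ is weakly dense in $\B(\X)$.
\item[(b)] There is a separately continuous form $\beta$ on $V$ with $\beta(au,v)=\beta(u,av)$ for all $a\in J$. The set $J\cap\F(\X)$ consists of all elements of $V\otimes\beta(V,\cdot)$ with this property.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:jideal}, $J$ contains a compact operator with a nonzero eigenvalue, and hence its Riesz projection $p\neq0$. Let $N=J\cap\F(\X)$, and apply Proposition \ref{p:cliff} to $L=J+[J,J]$ and $I=N+[J,N]$. Since $p\in I$ has nonzero trace, $\ff=\mathfrak{gl}(V,W)$. For $a\in J$ the operator $pap\in N$ acts as $p'a'p'\otimes1+p'\otimes a''$, which forces $a''=0$. Thus $\fs=0$, $\dim Z=1$ and $I=V\otimes W$.

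The only nonzero proper Lie ideal of $I$ is $\mathfrak{sl}(V,W)$. So $I=N+[N,N]$ by \eqref{e:chain}. The intersection $N\cap[N,N]$ is also an ideal of $I$. If it is nonzero, then $N\supset\mathfrak{sl}(V,W)+\CC p=I$, and (a) holds.

Otherwise the map $\theta$ equal to $-1$ on $N$ and to $1$ on $[N,N]$ is a Lie automorphism of $I$. The associative ring $I$ is simple, satisfies no polynomial identity, and has extended centroid $\CC$. By Bre\v sar's theorem on Lie isomorphisms of prime rings \cite{Bre}, $\theta=\varphi+\chi$, where $\varphi:I\to I+\CC1$ is a ring homomorphism or the negative of an antihomomorphism, and $\chi$ takes values in $\CC1$. Reducing modulo $I$, we see that one of $\pm\chi$ is a ring homomorphism $I\to\CC$. Hence $\chi=0$. As $\theta(p)=-p$, the map $\theta$ is not multiplicative.

So $b^*=-\theta(b)$ is a linear involution of the algebra $V\otimes W$, with fixed space $N$. Every such involution is the adjoint operation of a form $\beta$ on $V$ with $W=\beta(V,\cdot)$ \cite[Chapter IV]{Jac}.

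Finally, let $a\in J$. From $[a,I]\subset I$ and $aV\subset V$ we get $Wa\subset W$, so $a$ has an adjoint $a^*$ on $V$. For $b\in N$ we have $a\circ b=(a\circ b)^*=a^*\circ b$. Given $v\in V$, take for $b$ the $\beta$-orthogonal projection onto a finite dimensional nondegenerate subspace containing $v$ and $(a-a^*)v$. This gives $2(a-a^*)v=0$, and (b) holds.
\end{proof}

\section{Gradings by $\mathbb Z_3$}

Let $L=\sum_{k\in\mathbb Z_n}L_k$ be a Lie algebra of compact operators with $[L_j,L_k]\subset L_{j+k}$, and suppose that $L_1$ is Volterra and generates $L$. It is shown in \cite{KST} that $L$ is triangularizable for $n=2$ and can be irreducible for $n=4$. The case $n=3$ is left open there. A grading of rank zero in the sense of Vinberg \cite{Vin} shows that $L$ can be irreducible in this case too.

\begin{example}
Let $\CC^4=\CC e_+\oplus U\oplus\CC e_-$ carry a nondegenerate alternating form $\beta$ with $\beta(e_+,e_-)=1$ and $\beta(e_\pm,U)=0$. The irreducible Lie algebra $L=\mathfrak{sp}(4,\CC)$ contains $h=\operatorname{diag}(1,0,0,-1)$. Let $\mathfrak g_k$, $|k|\le2$, be the eigenspaces of $\ad h$. Reading $k$ modulo $3$ gives a $\mathbb Z_3$-grading with $L_1=\mathfrak g_1+\mathfrak g_{-2}$.

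Any $a\in L_1$ maps $e_-$ into $U$, $U$ into $\CC e_+$, and $e_+$ into $\CC e_-$. Since $\beta(a^2e_-,e_-)=-\beta(ae_-,ae_-)=0$, we have $a^2e_-=0$, and so $a^4=0$. Moreover, $L_1$ generates $L$, because
\[
[\mathfrak g_1,\mathfrak g_{-2}]=\mathfrak g_{-1},\qquad[\mathfrak g_1,\mathfrak g_1]=\mathfrak g_2,\qquad[\mathfrak g_1,\mathfrak g_{-1}]=\mathfrak g_0 .
\]
\end{example}

\end{document}
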